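# Sums of two bijections: an asymptotic formula and a sharp form of Hall's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an abelian group of order $n$. Eberhard found the asymptotic number of ways to write a function $[n]\to G$ as a sum of three bijections. We prove an asymptotic formula for two bijections, under a mild non-concentration hypothesis, and recover his theorem by averaging. We also show that every function with sum zero has at least $(e^{-1/2}-o(1))\,n!^2/n^{n-1}$ representations as a sum of two bijections. This is sharp, and for large $n$ we determine all the minimisers. A short injection gives at least $n!^2/n^n$ representations for every $n$.

## 1. Introduction

Let $G$ be an abelian group of order $n\ge2$. Let $\Sigma G$ be the sum of its elements, so $2\Sigma G=0$. For $f:[n]\to G$, let $\operatorname{coll}(f)$ be the number of pairs $i<j$ with $f(i)=f(j)$.

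The main theorem of Eberhard [E] says that if $\sum_iF(i)=\Sigma G$, then the number of triples of bijections $[n]\to G$ with $\pi_1+\pi_2+\pi_3=F$ is
$$\big(e^{-\operatorname{coll}(F)/n^2}+o(1)\big)\,n!^3/n^{n-1}.\tag{1.1}$$

We remove one summand. Put
$$N(f)=\#\{(\pi_1,\pi_2)\text{ bijections}:\pi_1+\pi_2=f\},\qquad R(f)=\frac{N(f)}{n!^2/n^{n-1}}.$$
Call $f$ *admissible* if $\sum_if(i)=0$. This is necessary for $N(f)>0$, and $R$ has mean $1$ over admissible functions. Permuting $[n]$ or adding a constant to $f$ changes neither admissibility nor $N(f)$.

### Previous results

Formula (1.1) extended work of Eberhard, Manners and Mrazović [EMM1]. The same authors later proved its analogue for all finite groups, with a further term when $F$ is constant [EMM2]. They also counted transversals in quasirandom Latin squares [EMM3]. Müyesser and Pokrovskiy [MP] proved related existence theorems for random-like subsets of groups. These counting results determine $N(f)$ only when $f$ is itself a bijection, in which case $R(f)=e^{-1/2}+o(1)$ if $\Sigma G=0$.

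For general $f$, the following were known.

* M. Hall [H] proved that $N(f)>0$ for every admissible $f$.
* The distribution of $\pi_1+\pi_2$ is close to uniform on admissible functions in $L^2$ ([E, Theorem 1.5]; see also [D]). This gives no asymptotic for a prescribed $f$.
* Patarin's mirror theory [Pa, CP, DNS] gives pointwise lower bounds for systems of this kind in $\mathbb F_2^d$, when the number of equations is at most a small constant times $n$.

We know of no earlier pointwise asymptotic, or sharp lower bound, for general $f$.

### New results

Write $\hat G$ additively, and define
$$\mu(\psi)=\mu_f(\psi)=\frac1n\sum_i\overline{\psi(f(i))},\qquad \gamma(f)=1-\max_{\psi\ne0}|\mu(\psi)|,$$
$$\kappa=\kappa(f)=\sum_{\psi\in\hat G}|\mu(\psi)|^2=\frac1n\sum_{g\in G}|f^{-1}(g)|^2=1+\frac{2\operatorname{coll}(f)}n.$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that, if $f$ is admissible and $L=\kappa(f)\gamma(f)^{-1}\log n\le n^c$, then*
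$$N(f)=\big(1+O(L^Cn^{-1/2})\big)\,e^{-1/2}\prod_{\psi\ne0}\big(1-|\mu(\psi)|^2\big)^{-1/2}\cdot\frac{n!^2}{n^{n-1}}.$$

We take $c\le 1/(6C)$, so the relative error is $O(n^{-1/3})$. Some hypothesis is needed, since the product is infinite when $\gamma(f)=0$. We have not optimised $c$.

If $\kappa=O(1)$ and $\gamma(f)\to1$, the theorem gives $R(f)=e^{-1/2+\operatorname{coll}(f)/n}+o(1)$. This confirms, in symmetrised form, the Gibbs heuristic of [EMM2, §1.4].

The next two theorems apply to every admissible function.

**Theorem 2.** *For every $n$ and every admissible $f$,*
$$N(f)\ge e^{\operatorname{coll}(f)/n}\,n!^2/n^n.$$

To our recollection, the bound $N(f)\ge n!^2/n^n$ for $G=\mathbb F_2^d$ was conjectured by Patarin.

**Theorem 3.** *We have*
$$\min_{f\text{ admissible}}N(f)=\big(e^{-1/2}+O(n^{-1/3})\big)\,n!^2/n^{n-1}.$$
*For $n$ larger than an absolute constant, the minimisers are exactly the bijections if $\Sigma G=0$, and exactly the admissible functions with one collision if $\Sigma G\ne0$.*

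Finally, (1.1) holds with the third bijection held fixed.

**Corollary 4.** *Let $n$ be large and $\sum_iF(i)=\Sigma G$. For all but a proportion $\exp(-n^{1/9})$ of bijections $\pi$,*
$$R(F-\pi)=e^{-\operatorname{coll}(F)/n^2}+O(n^{-1/4}).$$
*The average of $R(F-\pi)$ over all $\pi$ satisfies the same estimate. In particular (1.1) holds.*

### Method and conventions

The division into major and minor arcs, and Möbius inversion on the major arcs, come from [EMM1, E, EMM2]. With three summands, taking absolute values in the Fourier expansion loses only a constant factor. With two it loses an exponential factor. We overcome this by symmetrising $f$ and proving a weighted Parseval inequality.

That inequality is a bound for permanents of positive semidefinite matrices; see [HN] for related spectral bounds. The product in Theorem 1 is analogous to McCullagh's determinantal approximation to the permanent [Mc]. The proof of Theorem 2 is a counting version of Hall's exchange argument.

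Implied constants are absolute unless indicated, and $n$ is assumed large from Section 4 onwards. We write $(n)_k=n(n-1)\cdots(n-k+1)$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$.

## 2. Reversing paths: proof of Theorem 2

Let $N_k$ be the number of pairs of injections $x,y:[k]\to G$ with $x_i+y_i=f(i)$ for $i\le k$. Then $N_0=1$, and $N_{n-1}=N(f)$ for admissible $f$. Put $d_k=\#\{i\le k:f(i)=f(k)\}$.

**Lemma 2.1.** *For $1\le k\le n-1$,*
$$(n-d_k)N_k\ge(n-k+1)(n-k)N_{k-1}.$$

*Proof.* Given a solution $(x,y)$ and $t\in G$, form the digraph on $G$ with labelled arcs $x_i\to y_i+t$. Injectivity says exactly that all in-degrees and out-degrees are at most one. So the components are directed cycles and directed paths, possibly of length zero.

Take a solution on $[k-1]$ and an ordered pair of distinct elements $b,b'$ outside the image of $y$. There are $(n-k+1)(n-k)N_{k-1}$ choices. Set $t=f(k)-b-b'$. Then $b+t$ and $b'+t$ are the initial vertices of two different paths.

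Reverse the path starting at $b+t$, by making the replacement
$$(x_i,y_i)\longmapsto(y_i+t,\ x_i-t)$$
on each of its arcs. This preserves the sums and the degree conditions. Now $b+t$ has out-degree zero and $b'+t$ still has in-degree zero. Setting $(x_k,y_k)=(b+t,b')$ gives a solution on $[k]$ in which arc $k$ lies on no cycle.

The new solution and $t$ determine the original data: read off $b,b'$, delete arc $k$, and reverse the path ending at $x_k$.

Moreover, for each solution on $[k]$, at least $d_k$ values of $t$ cannot arise. Indeed, if $i\le k$ and $f(i)=f(k)$, then $t=x_i-y_k=x_k-y_i$ puts arc $k$ on a cycle of length one or two. ∎

Multiplying these inequalities gives
$$N(f)\ge \frac{n!\,(n-1)!}{\prod_{k<n}(n-d_k)}\ge\frac{n!^2}{n^n}\exp\Big(\frac1n\sum_{k<n}d_k\Big).$$
Since $\sum_{k\le n}d_k=n+\operatorname{coll}(f)$ and $d_n\le n$, Theorem 2 follows. ∎

We record one more consequence. The numbers $r_k=n^kN_k/(n)_k^2$ satisfy $r_k\ge r_{k-1}(n-k)/(n-k+1)$. So for admissible $f$ and $1\le m\le n$,
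$$R(f)=r_{n-1}\ge\frac{r_{n-m}}m=\frac1m\,\mathbb E R(f'),\tag{2.1}$$
where $f'$ is uniform among admissible functions agreeing with $f$ on $[n-m]$.

## 3. A weighted Parseval inequality

**Proposition 3.1.** *If $M$ is an $n\times n$ Hermitian matrix with eigenvalues in $[0,1]$, then*
$$\operatorname{per}M\le 2e^{-n}\,n^{O(\operatorname{tr}M^2)}.$$

We use three standard facts. The first is Wick's formula: $\operatorname{per}M=\mathbb E\prod_x|Z_x|^2$ for a circularly symmetric complex Gaussian vector $Z$ of covariance $M$. The others concern a smooth Lipschitz function $F$ of a standard real Gaussian vector. They are the Poincaré inequality and the Maurey–Pisier inequality [Pi], with $\pi^2/8$ rounded up to $2$:
$$\operatorname{Var}F\le\mathbb E|\nabla F|^2,\qquad \mathbb Ee^{F-\mathbb EF}\le\mathbb Ee^{2|\nabla F|^2}.$$

They imply that if $\Psi$ is smooth and Lipschitz with $\|\nabla^2\Psi\|\le1/6$ everywhere, then
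$$\log\mathbb Ee^\Psi\le\mathbb E\Psi+4|\mathbb E\nabla\Psi|^2+4\,\mathbb E\|\nabla^2\Psi\|_{\rm HS}^2.\tag{3.1}$$
Indeed, the bounded function $F=2|\nabla\Psi|^2$ satisfies $2|\nabla F|^2\le F/2$. Hence $\mathbb Ee^F\le e^{\mathbb EF}(\mathbb Ee^F)^{1/2}$, and so $\mathbb Ee^{\Psi-\mathbb E\Psi}\le\mathbb Ee^F\le e^{2\mathbb EF}$. Now apply Poincaré to each coordinate of $\nabla\Psi$.

*Proof of Proposition 3.1.* Fix a smooth $\vartheta:\mathbb C\to\mathbb R$ with $\vartheta(w)=2\log|w|$ for $|w|\ge1/3$, and $2\log|w|\le\vartheta(w)\le-2$ otherwise. Its derivatives of orders one to four are bounded. With $\delta(w)=\big||w|-1\big|$, we have
$$\vartheta(w)\le2(|w|-1)=|w|^2-1-\delta(w)^2,$$
$$\nabla\vartheta(w)=2w+O(\delta(w)),\qquad \Delta\vartheta(w)=O(\delta(w)^2).$$
The last estimate holds because $\vartheta$ is harmonic for $|w|>1/3$.

Put $T=\operatorname{tr}M^2$, and let $\eta>0$ be a small constant. Split $M=M_1+M_2$ spectrally, with $M_1$ carrying the eigenvalues larger than $\eta$. Then $k=\operatorname{rank}M_1\le T/\eta^2$. Let $a,v$ be independent complex Gaussians of covariances $M_1,M_2$.

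Write $v=Ag$, where $g$ is standard Gaussian in $\mathbb R^{2n}=\mathbb C^n$ and $A=(M_2/2)^{1/2}$. Note that $Aa=0$. Fix $a$, and put $\delta_x=\delta(a_x)$ and
$$\Psi(g)=\sum_x\vartheta(a_x+v_x).$$
The Hessian of $\Psi$ is $ABA$ with $\|B\|=O(1)$. Therefore
$$\|\nabla^2\Psi\|=O(\eta),\qquad \|\nabla^2\Psi\|_{\rm HS}^2=\operatorname{tr}(A^2BA^2B)=O(T).$$

The variances $s_x=\mathbb E|v_x|^2$ satisfy $s_x\le\eta$ and $\sum s_x^2\le T$. Taylor's theorem and circular symmetry give
$$\mathbb E\,\vartheta(a_x+v_x)=\vartheta(a_x)+O(s_x\delta_x^2+s_x^2),$$
$$\mathbb E\,\nabla\vartheta(a_x+v_x)=2a_x+O(\delta_x+s_x).$$
Since $Aa=0$, the second estimate gives $|\mathbb E\nabla\Psi|^2=O(\eta\sum\delta_x^2+T)$.

These implied constants do not depend on $\eta$. Fixing $\eta$ small enough, we obtain from (3.1)
$$\log\mathbb E_v\prod_x|a_x+v_x|^2\le|a|^2-n-\tfrac12\sum_x\delta_x^2+O(T).$$

By the triangle inequality, $\sum\delta_x^2\ge(|a|-\sqrt n)^2$. The function $y^2-\frac12(y-\sqrt n)^2$ increases for $y\ge0$. Also $|a|$ is stochastically dominated by the norm of a standard Gaussian in $\mathbb C^k$. Hence
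$$\operatorname{per}M\le e^{-n+O(T)}\,\pi^{-k}\int_{\mathbb C^k}e^{-(|z|-\sqrt n)^2/2}\,dz\le e^{-n+O(T)}\,e^{1/2}(4n)^k,$$
where we used $(y-\sqrt n)^2\ge y^2/(2n)-1$. ∎

For $\chi\in\hat G^n$ write $\chi(f)=\prod_i\chi_i(f(i))$. Define
$$\phi(\chi)=\mathbb E\,\chi(\pi),\qquad \phi_f(\chi)=\mathbb E\,\overline{\chi(f\circ\sigma)},$$
where $\pi$ is a uniform bijection and $\sigma\in S_n$ is uniform. Both functions are symmetric in the coordinates of $\chi$. Their moduli are unchanged when the same character is added to every coordinate.

Given $\lambda:\hat G\to[0,1]$, the matrix $M_{xy}=\frac1n\sum_\psi\lambda(\psi)\psi(x-y)$ is Hermitian with eigenvalues $\lambda(\psi)$. Expanding $|\phi|^2$ and applying Proposition 3.1 gives
$$\sum_\chi|\phi(\chi)|^2\prod_i\lambda(\chi_i)=\frac{n^n}{n!}\operatorname{per}M\le2\,n^{O(\sum_\psi\lambda(\psi)^2)}.\tag{3.2}$$

## 4. Minor arcs

We work relative to a subgroup $K\le\hat G$. Theorem 1 needs only $K=0$.

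**Proposition 4.1.** *Let $f:[n]\to G$ be any function. Suppose that $L\ge\max(\kappa,|K|,\log n)$ and that $|\mu(\psi)|\le1-1/L$ for all $\psi\notin K$. Let $D\ge L^{30}$. Let $\mathfrak m$ be the set of $\chi$ having more than $D$ coordinates outside each coset of $K$. Then*
$$\sum_{\chi\in\mathfrak m}|\phi(\chi)|^2|\phi_f(\chi)|\le n^{-10}.$$

*Proof.* **Step 1: characters with no popular coordinate.** Put $a_g=|f^{-1}(g)|$. Parseval and the weighted AM–GM inequality give
$$\sum_\chi|\phi_f(\chi)|^2=\frac{n^n}{n!}\prod_ga_g!\le e^n\prod_ga_g^{a_g}\le(e\kappa)^n.$$
If no value occurs in $\chi$ more than $n/(e^6\kappa)$ times, then $\chi$ has at least $(e^5\kappa)^n$ rearrangements. So $|\phi_f(\chi)|\le e^{-2n}$. Since $\sum|\phi|^2\le e^n$, these characters contribute at most $e^{-n}$.

At the cost of a factor $n$, we may therefore restrict to $\chi\in\mathfrak m$ for which $Z=\{i:\chi_i=0\}$ has size at least $n/(e^6L)$.

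**Step 2: a pointwise bound.** Let $m>L^{30}$ be the number of coordinates of $\chi$ outside $K$. Let $\Gamma$ be the set of characters outside $K$ that occur more than $m^{1/3}$ times, so $|\Gamma|\le m^{2/3}$.

Put $J_1=\{j:\chi_j\notin K\cup\Gamma\}$. Let $J_2$ be a largest subset of $\{j:\chi_j\in\Gamma\}$ of size at most $m/L^4$. Then $J=J_1\cup J_2$ has size at least $\lfloor m/L^4\rfloor$. Set
$$w_1=Lm^{2/3},\qquad w_2=m/L^4,\qquad \delta_\nu=(2e^9Lw_\nu/n)^{1/2}\quad(\nu=1,2).$$
Then $\delta_1^2=O(L^{-8})$ and $\delta_2^2=O(L^{-3})$, so $\delta_1,\delta_2\le1/(2L)$. Write $\nu(j)=\nu$ for $j\in J_\nu$. We claim that
$$|\phi_f(\chi)|\le\prod_{j\in J}\big(|\mu(\chi_j)|+\delta_{\nu(j)}\big).\tag{4.1}$$

The Gram matrix $(\mu(\chi_j-\chi_l))_{j,l\in J_\nu}$ has absolute row sums at most $w_\nu$, and hence norm at most $w_\nu$. For $\nu=2$ this is trivial. For $\nu=1$, Cauchy–Schwarz bounds a row sum by $(\kappa m^{4/3})^{1/2}$.

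Put $u_j(i)=\overline{\chi_j(f(i))}-\mu(\chi_j)$. Centring decreases the $L^2$ norm, so for all complex $z_j$,
$$\mathbb E_{i\in[n]}\Big|\sum_{j\in J}z_ju_j(i)\Big|^2\le2\sum_{j\in J}w_{\nu(j)}|z_j|^2.\tag{4.2}$$

In the definition of $\phi_f$, expand each factor with $j\in J$ as $\mu(\chi_j)+u_j(\sigma j)$. The factors with $j\in Z$ equal $1$. To prove (4.1), it therefore suffices to show for each $I\subseteq J$ that
$$\mathbb E\,\Big|\mathbb E\Big[\prod_{j\in I}u_j(\sigma j)\ \Big|\ \sigma|_{[n]\setminus(I\cup Z)}\Big]\Big|\le\prod_{j\in I}\delta_{\nu(j)}.\tag{4.3}$$

Let $s=|I|$, $p=s+|Z|$ and $U=\sum_{j\in I}z_ju_j$. The conditioning determines $S=\sigma(I\cup Z)$, which is a uniform $p$-subset of $[n]$. The conditional expectation is the coefficient of $\prod_{j\in I}z_j$ in
$$\frac1{(p)_s}\prod_{i\in S}(1+U(i)).$$
Take $|z_j|^2=1/(2pw_{\nu(j)})$. Since $U$ has mean zero, Maclaurin's inequality and (4.2) give
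$$\mathbb E_S\prod_{i\in S}|1+U(i)|\le\big(\mathbb E_i|1+U(i)|\big)^p\le(1+s/p)^{p/2}\le e^{s/2}.$$
Cauchy's integral formula and $(p)_s\ge(p/e)^s$ now bound the left side of (4.3) by $\prod_{j\in I}(2e^3w_{\nu(j)}/p)^{1/2}$. As $p\ge n/(e^6L)$, this proves (4.3), and hence (4.1).

**Step 3: summation.** Fix $m$ and $\Gamma$. Define $\lambda=1$ on $K\cup\Gamma$, and
$$\lambda=\frac{|\mu|+\delta_1}{1-1/(2L)}$$
elsewhere. Then $0\le\lambda\le1$ and $\sum\lambda^2=O(L^2m^{2/3})$. By (4.1),
$$|\phi_f(\chi)|\le\Big(1-\frac1{2L}\Big)^{|J|}\prod_i\lambda(\chi_i)\le e^{-m/(4L^5)}\prod_i\lambda(\chi_i).$$
Apply (3.2), and sum over the at most $(n+1)^{m^{2/3}}$ choices of $\Gamma$. Since $m^{1/3}>L^{10}$, the contribution of a given $m$ is at most
$$\exp\big(O(L^3m^{2/3})-m/(4L^5)\big)\le\exp(-L^{24}).$$
The whole sum is thus at most $e^{-n}+n^2\exp(-L^{24})\le n^{-10}$. ∎

## 5. Major arcs

### 5.1 Diagrams

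Let $H$ be an abelian group of order $h$. A *kernel* is a family of complex $q\times q$ matrices $\beta(\psi)$, $\psi\in\hat H$, such that $\beta(0)$ is doubly stochastic and $|\beta_{uv}(\psi)|\le\beta_{uv}(0)$.

A *diagram* of size $m$ is a triple $(\sigma,\sigma',\tau)\in S_m^3$. The cycles of $\tau$ are called *blocks*. A *labelling* consists of $\chi\in(\hat H\setminus\{0\})^m$ and $u,v\in[q]^m$ such that:

* $\chi$ sums to zero on every cycle of $\sigma$ and of $\sigma'$;
* $u$ is constant on the cycles of $\sigma$ and of $\tau$;
* $v$ is constant on the cycles of $\sigma'$ and of $\tau$.

Write $\chi_B=\sum_{j\in B}\chi_j$, and let $\operatorname{cyc}$ count cycles. The *weight* of the diagram is the following polynomial in $s_1,\dots,s_q,t_1,\dots,t_q$:
$$W=\operatorname{sgn}(\sigma\sigma'\tau)\,h^{\operatorname{cyc}\sigma+\operatorname{cyc}\sigma'+\operatorname{cyc}\tau-2m}\sum_{\text{labellings}}\ \prod_{\text{blocks }B}\beta_{u_Bv_B}(\chi_B)\prod_{j=1}^m s_{u_j}t_{v_j}.$$
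Let $F_m$ be $1/m!$ times the total weight of the diagrams of size $m$, with $F_0=1$. For an integer $D\le h$, define $T_D(\beta)$ from $\sum_{m\le D}F_m$ by replacing, in each monomial, every power $s_u^a$ or $t_v^a$ with $h^a/(h)_a$.

### 5.2 Reduction to diagrams

Let $f$ be admissible, and let $K,L,D$ be as in Proposition 4.1. Put $H=K^\perp$, $q=|K|$ and $h=n/q$. Assume that $D$ is an integer with $2D<h$. For independent uniform bijections $\pi_1,\pi_2$, put
$$w=\pi_1+\pi_2-f,\qquad Q=q^{n-1}\,\mathbb P(w\in H^n).$$

Fix $q$ coset representatives for $H$, and use them as matrix indices. Write $\pi_1(i)=u_i+x_i$ and $\pi_2(i)=v_i+y_i$, where $u_i,v_i$ are representatives and $x_i,y_i\in H$. If $w\in H^n$, then $g_i=f(i)-u_i-v_i$ lies in $H$, and
$$\beta_{uv}(\psi)=\frac1h\sum_{i:\,u_i=u,\ v_i=v}\overline{\psi(g_i)}$$
is a kernel. It satisfies $\beta(-\psi)^{\mathsf T}=\beta(\psi)^*$ and $\|\beta(\psi)\|\le1$. By Parseval, $\sum_\psi\|\beta(\psi)\|_{\rm HS}^2\le q\kappa$.

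**Lemma 5.1.** *We have*
$$R(f)=Q\cdot\mathbb E[T_D(\beta)\mid w\in H^n]+O(n^{-10}).$$
*In particular, if $K=0$ then $R(f)=T_D(\mu)+O(n^{-10})$.*

*Proof.* By orthogonality,
$$nR(f)=\sum_\chi\mathbb E\,\chi(w)=\sum_\chi\phi(\chi)^2\,\overline{\chi(f)}.$$
By symmetry, the part with $\chi\in\mathfrak m$ equals $\sum_{\mathfrak m}\phi^2\phi_f$, which Proposition 4.1 bounds.

The remaining characters fall into $h$ disjoint classes, according to the coset of $K$ containing all but at most $D$ coordinates. The classes contribute equally, because $\sum_iw_i=0$. We have $\sum_{\psi\in K}\psi=q1_H$, while $\sum_{\psi\notin K}\psi$ vanishes off $H$ and equals $q\sum_{\psi\in\hat H\setminus\{0\}}\psi$ on $H$. Therefore
$$R(f)=Q\cdot\mathbb E\Big[\sum_{|A|\le D}\ \prod_{i\in A}\ \sum_{\psi\in\hat H\setminus\{0\}}\psi(x_i+y_i-g_i)\ \Big|\ w\in H^n\Big]+O(n^{-10}).$$

Condition on all the $u_i,v_i$. Then $x$ and $y$ consist of independent uniform bijections onto $H$, one on each level set of $u$ and of $v$ respectively. The terms with $|A|=m$ contribute
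$$\frac1{m!}\sum_{\chi\in(\hat H\setminus\{0\})^m}\ \sum_{i_1,\dots,i_m\text{ distinct}}\mathbb E\prod_j\chi_j(x_{i_j})\cdot\mathbb E\prod_j\chi_j(y_{i_j})\cdot\prod_j\overline{\chi_j(g_{i_j})}.$$
Group the tuples according to $(u_{i_j},v_{i_j})_{j\le m}$. Apply the identity
$$1[z_1,\dots,z_m\text{ distinct}]=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,1[z_{\sigma j}=z_j\text{ for all }j]$$
three times: to the values $\pi_1(i_j)$, to the values $\pi_2(i_j)$, and to the indices $i_j$. Call the three permutations $\sigma,\sigma',\tau$.

A cycle of $\sigma$ or $\sigma'$ contributes $h$ if $\chi$ sums to zero on it, and $0$ otherwise. A block $B$ contributes $h\beta_{u_Bv_B}(\chi_B)$. A level set containing $a$ of the chosen indices contributes the normalising factor $1/(h)_a$. Summing over $m\le D$ gives exactly $T_D(\beta)$. ∎

### 5.3 Evaluating the diagram sum

For a kernel $\beta$, put
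$$p_\ell=\sum_{\psi\ne0}\operatorname{tr}\big[(\beta(\psi)\beta(-\psi)^{\mathsf T})^\ell\big],\qquad P(z)=\exp\sum_{\ell\ge1}\frac{p_\ell z^{2\ell}}{2\ell}.$$
Define $p_\ell^+$ and $P^+$ in the same way, with $\beta(\psi)^*$ in place of $\beta(-\psi)^{\mathsf T}$. For a power series $A(z)$, let $[A]_D$ be the sum of its coefficients of degree at most $D$.

**Proposition 5.2.** *There is an absolute constant $C_0$ with the following property. Suppose that $D\ge\max(2,q,\sum_\psi\|\beta(\psi)\|_{\rm HS}^2)$ and $\varepsilon:=D^{C_0}h^{-1/2}\le1$. Then*
$$T_D(\beta)=[e^{-qz^2/2}P]_D+O_q\big(\varepsilon\,[P^+]_D\big).$$

*Proof.* Let all $s_u,t_v$ have modulus one. Call a diagram *connected* if $\langle\sigma,\sigma',\tau\rangle$ is transitive. Weights multiply over orbits, so the exponential formula gives
$$\sum_mF_mz^m=\exp\sum_{\text{connected}}\frac{Wz^m}{m!}.\tag{5.1}$$

Consider a connected diagram of size $m\le D$ that has a labelling. We associate two bipartite multigraphs with it, each with edge set $[m]$.

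The vertices of the first graph $X$ are the cycles of $\sigma$ and of $\sigma'$. Edge $j$ joins the two cycles containing $j$. Orienting the edges from one side to the other, $\chi$ is a nowhere-zero $\hat H$-valued flow. So $X$ is bridgeless and has minimum degree at least two. Let $k$ be its number of components, and put
$$\xi=m-\operatorname{cyc}\sigma-\operatorname{cyc}\sigma'\ge0,\qquad r=m-\operatorname{cyc}\tau,\qquad d=\xi+r.$$
The group $\Phi$ of all flows on $X$, with zero values allowed, has order $h^{\xi+k}$.

The vertices of the second graph $Y$ are the components of $X$ and the blocks. Edge $j$ joins the component and the block containing $j$. This graph is connected, and its cycle rank is $\rho=r+1-k\ge0$.

**Step 1: main terms.** If $d=0$, then $\tau$ is the identity and $X$ is a cycle of length $m=2\ell$. There are $(2\ell-1)!$ such diagrams. Each has weight
$$\sum_{\psi\ne0}\operatorname{tr}\big[(\operatorname{diag}(s)^2\beta(\psi)\operatorname{diag}(t)^2\beta(-\psi)^{\mathsf T})^\ell\big].$$
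This equals $p_\ell$ at $s=t=1$. It has modulus at most $p_\ell^+$, by Hölder's inequality for Schatten norms and AM–GM.

Call the diagram with $m=2$ and $\sigma=\sigma'=\tau=(12)$ *exceptional*. For it,
$$\frac W{2!}=-\frac12\Big(1-\frac1h\Big)\sum_{u,v}\beta_{uv}(0)s_u^2t_v^2.$$
This has modulus at most $q/2$, and equals $-\frac q2(1-1/h)$ at $s=t=1$.

In Steps 2–4 the diagram is not exceptional and has $d\ge1$.

**Step 2: bounding one weight.** Call a set $U$ of blocks *free* if $\chi\mapsto(\chi_B)_{B\in U}$ maps $\Phi$ onto $\hat H^U$. A free set has size at most $\xi+k\le d+1$.

Let $U,U'$ be disjoint free sets. In $W$, bound the factor of a block in $U\cup U'$ by $\|\beta(\chi_B)\|_{\rm HS}$. Bound the factor of any other singleton block by $\beta_{u_Bv_B}(0)$, and bound the remaining factors by $1$. The sums over $\chi$ and over $(u,v)$ then separate.

By Cauchy–Schwarz and freeness, the sum over $\chi\in\Phi$ is at most $h^{\xi+k}(D/h)^{(|U|+|U'|)/2}$.

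Regard $(u,v)$ as a colouring of the vertices of $X$, and drop the constraints from $\tau$. All but $O(d)$ edges carry a factor $\beta(0)$, so these edges form a spanning subgraph with $O(d)$ components. Each component contributes at most $q$: keep only a spanning tree and use double stochasticity.

The power of $h$ in the definition of $W$ is $-\xi-r$. Hence
$$|W|\le D^{O(d)}h^{1-\omega/2},\qquad\text{where }\ \omega=2\rho+\max_{U,U'}(|U|+|U'|).\tag{5.2}$$

**Step 3: $\omega\ge\max(3,d/6)$.** There are two sources of free sets.

(a) Flow values outside a maximal spanning forest of $X$ can be prescribed arbitrarily. So the singleton blocks outside such a forest form a free set. At most $2r$ edges lie in nonsingleton blocks, so this set has size at least $\xi+k-2r$. Since $X$ is bridgeless, the value on any one edge can be prescribed. In particular, any one singleton block is free.

(b) Root a spanning tree of $Y$ at a block $B_0$. Every component of $X$ has degree at least two in $Y$, so at least $k-\rho$ components have a child block. Choose one child for each of these. Discard those chosen blocks, at most $\rho$ in number, that meet a non-tree edge. Each remaining block has exactly one element in its parent component, and its other elements lie in deeper components. Choosing the flows on components in order of decreasing depth shows that these blocks form a free set. It has size at least $k-2\rho$ and omits $B_0$.

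Thus $\omega\ge k$, $\omega\ge2\rho$ and $\omega\ge\xi-2r$. Since $r=k+\rho-1$, we get $r\le3\omega/2$ and $\xi\le4\omega$. So $d\le6\omega$.

It remains to prove $\omega\ge3$. This is immediate if $\rho\ge2$. There are three other cases.

* *$\rho=1$.* One free block suffices, so assume there is no singleton block. Then $Y$ has minimum degree at least two and is a cycle. If $k=1$, the diagram is exceptional. If $k\ge2$, each block meets some component in exactly one edge, and so is free.
* *$\rho=0$ and $k\ge2$.* A leaf $B_0$ of the tree $Y$ is a singleton block. Take $U$ from (b) and $U'=\{B_0\}$.
* *$\rho=0$ and $k=1$.* Here $r=0$ and $\xi\ge1$. Let $U$ consist of the $\xi+1$ edges outside a spanning tree of $X$, and let $U'$ consist of one tree edge.

**Step 4: counting diagrams.** For given $m\le D$ and $d\ge1$, there are at most $m!\,D^{O(d)}$ diagrams under consideration.

To see this, note first that $\tau$ is a product of $r$ transpositions. Next, multiplying $\sigma,\sigma'$ by $2\xi$ transpositions in total turns them into involutions, by splitting fixed points off the cycles longer than two. The resulting pair has at most $k+2\xi=O(d)$ orbits. Each orbit is an alternating path or cycle, and there are at most three isomorphism types of each size. So there are at most $m!\,D^{O(d)}$ choices for the involutions, and $D^{O(d)}$ for the transpositions.

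By (5.2), the sum of $|W|/m!$ over all these diagrams is at most
$$\sum_{d\ge1}D^{O(d)}h^{1-\max(3,d/6)/2}\le\varepsilon,$$
if $C_0$ is large enough. Here we used that the exponent of $h$ is always at most $-1/2$, and is at most $-1/2-d/24$ for $d\ge36$.

**Step 5: conclusion.** Steps 1 and 4, with (5.1), show that $\sum_{m\le D}F_m=O_q([P^+]_D)$ on the unit torus. They also show that its value at $s=t=1$ is
$$[e^{-qz^2/2}P]_D+O_q(\varepsilon[P^+]_D).$$

Consider a polynomial of degree at most $D$ in one variable $s$. Each coefficient is bounded by the supremum on the unit circle. So the substitution $s^a\mapsto h^a/(h)_a$ differs from evaluation at $1$ by at most $O(D^3/h)$ times that supremum. Applying this to each of the $2q$ variables in turn completes the proof. ∎

## 6. Proof of Theorem 1

Apply Lemma 5.1 and Proposition 5.2 with $K=0$ and $D=\lceil L^{30}\rceil$. Their hypotheses hold if $c$ is small enough. Here
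$$P(z)=P^+(z)=\prod_{\psi\ne0}(1-z^2|\mu(\psi)|^2)^{-1/2},$$
so
$$R(f)=[e^{-z^2/2}P]_D+O(L^Cn^{-1/2}P(1)).$$

Write $\gamma=\gamma(f)$. For $|z|\le1+\gamma/2$ and $\psi\ne0$, we have $|z\mu(\psi)|\le1-\gamma/2$. Thus $e^{-z^2/2}P(z)$ is analytic on this disc and bounded by $e^{O(\kappa/\gamma)}$. By Cauchy's estimate, the sum of its coefficients beyond degree $D$ is
$$O\big(\gamma^{-1}e^{O(\kappa/\gamma)-\gamma D/4}\big)=O(n^{-10}).$$
Since $P(1)\ge1$, the theorem follows. ∎

## 7. Proof of Theorem 3

### 7.1 Structured functions

Fix $\alpha=\min(c/2,\,1/(100C_0))$, where we may assume $C_0\ge1$.

**Proposition 7.1.** *If $f$ is admissible and either $\kappa>3\log n$ or $\gamma(f)<n^{-\alpha}$, then $R(f)\ge1$.*

*Proof.* Theorem 2 says that $R(f)\ge e^{(\kappa-1)/2}/n$. So we may assume $\kappa\le3\log n$.

Let $\Lambda=\{\psi:|\mu(\psi)|>1-n^{-\alpha}\}$. Let $K$ be the subgroup generated by $\Lambda$, so $q=|K|\ge2$.

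The quantity $\sqrt{2(1-|\mu(\psi)|)}$ is the $L^2$ distance from $\psi\circ f$ to the constants of modulus one. It is therefore subadditive in $\psi$, and $|\mu|\ge1-j^2n^{-\alpha}$ on the sumset $j\Lambda$. For $j\le13\log n$ this forces $|j\Lambda|\le4\kappa\le12\log n$. The sumsets grow strictly until they reach $K$, so they reach it in this range. Hence
$$|\mu(\psi)|\ge1-n^{-\alpha/2}\qquad(\psi\in K).\tag{7.1}$$

**Case 1: $q-1\ge5/\alpha$.** Use (2.1) with $m=\lceil n^{1-\alpha}\rceil$. All but one of the resampled values are independent and uniform. By Hoeffding's inequality and a union bound, with probability at least $1/2$,
$$\Big|\sum_{i>n-m}\psi(f'(i))\Big|\le\sqrt n\qquad\text{for all }\psi\ne0.$$
In that event $\gamma(f')\ge n^{-\alpha}/2$, and $\kappa(f')\le2\kappa+4$ by Parseval. Also $|\mu_{f'}|\ge1-2n^{-\alpha/2}$ on $K$, by (7.1). Theorem 1 gives
$$R(f')\ge\tfrac12n^{\alpha(q-1)/5}\ge n/2.$$
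Hence $R(f)\ge n/(4m)\ge1$.

**Case 2: $q-1<5/\alpha$.** Now $q=O(1)$. Apply Lemma 5.1 with $L=n^\alpha$ and $D=\lceil L^{30}\rceil$. It suffices to prove that $T_D(\beta)\gg1$ for every kernel that occurs, and that $Q\to\infty$.

*The diagram sum.* We have $P=P^+=\sum_jc_jz^{2j}$ with $c_j\ge0$ and $c_0=1$. Also $0\le p_\ell\le q\kappa$. Put $J=\lfloor D/2\rfloor$ and $S_j=c_0+\dots+c_j$, with $S_j=0$ for $j<0$. For $1\le j\le J$,
$$2jc_j=\sum_{\ell=1}^jp_\ell c_{j-\ell}\le q\kappa S_J.$$
Treating $i\le J/2$ and $i>J/2$ separately, we get $0\le S_J-S_{J-i}\le2iq\kappa S_J/J$ for all $i\ge0$. Therefore
$$[e^{-qz^2/2}P]_D=\sum_{i\ge0}\frac{(-q/2)^i}{i!}S_{J-i}=(e^{-q/2}+o(1))S_J.$$
In Proposition 5.2 we have $\varepsilon=o(1)$ and $[P^+]_D=S_J\ge1$. Hence $T_D(\beta)\gg1$.

*The factor $Q$.* Let $V=G/H$, and let $\bar f:[n]\to V$ be the reduction of $f$. By (7.1) and Parseval on $V$, the function $\bar f$ takes one value at all but $s=o(n)$ places. After adding a constant to $f$, we may assume that this value is $0$.

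The *count vector* of a word over $V$ records how often each letter occurs. Call a word *balanced* if all its counts are equal. For uniform $u\in V^n$,
$$Q=\frac{\mathbb P(u\text{ and }u-\bar f\text{ are balanced})}{q\,\mathbb P(u\text{ is balanced})^2}.\tag{7.2}$$
We use the following consequence of Stirling's formula. For a uniform word of length $p$, each possible count vector whose entries lie within $\sqrt{p/q}$ of $p/q$ has probability $\asymp(p+1)^{-(q-1)/2}$.

For each nonzero $g\in V$, choose two disjoint subsets of $\bar f^{-1}(g)$ of the same size $p_g$, divisible by $q$, leaving fewer than $2q$ points over. There are $O(1)$ leftover points in total, and $\bar f$ sums to zero on them. Order them cyclically. With probability $\gg1$, the letter of $u$ at the successor of each leftover point $i$ is $u_i-\bar f(i)$. In that event $u$ and $u-\bar f$ have the same count vector on the leftover points.

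Let $y_g,y_g'$ be the centred count vectors of $u$ on the two subsets chosen for $g$. The law of each dominates a positive constant times the uniform law on the symmetric set
$$\Big\{y\in\mathbb Z^V:\ \sum_vy(v)=0,\ \|y\|_\infty\le\sqrt{p_g/q}\Big\}.$$
At the cost of a constant factor, we may therefore treat these vectors as independent and uniform on those sets.

On the chosen subsets, the count vectors of $u$ and $u-\bar f$ differ by $Z+Z'$, where
$$Z=\sum_g\big(y_g-y_g(\cdot+g)\big)$$
and $Z'$ is defined likewise from the $y'_g$. The vectors $Z,Z'$ are independent, identically distributed and symmetric. They take $O((s+1)^{(q-1)/2})$ values. By Cauchy–Schwarz,
$$\mathbb P(Z+Z'=0)=\sum_z\mathbb P(Z=z)^2\gg(s+1)^{-(q-1)/2}.$$

On these events, $u$ and $u-\bar f$ have the same count vector on the support of $\bar f$. Its entries are $s/q+O(\sqrt{s+1})$. The other $n-s$ letters then make both words balanced with probability $\gg n^{-(q-1)/2}$. By (7.2),
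$$Q\gg\big(n/(s+1)\big)^{(q-1)/2}\to\infty.\qquad∎$$

### 7.2 The minimum

Put $\theta=\kappa-1=2\operatorname{coll}(f)/n$. By Proposition 7.1 and Theorem 1, every admissible $f$ satisfies
$$R(f)\ge1\qquad\text{or}\qquad R(f)\ge(1-O(n^{-1/3}))\,e^{-1/2+\theta/2}.$$

If $\Sigma G=0$, the admissible functions with the fewest collisions are the bijections. Otherwise they have one collision: they repeat some value $g$ and omit $g+\Sigma G$. In either case they are all equivalent under permutation and translation, so they have the same value of $R$. By Theorem 1 this value is $e^{-1/2}+O(n^{-1/3})$.

This proves the first assertion of Theorem 3. It also shows that every minimiser has $\theta=O(n^{-1/3})$.

### 7.3 The minimisers

Take $L=\log n$ and $D=\lceil L^{30}\rceil$, and suppose $0<\theta\le1/16$. For complex $|\zeta|\le1/(2\sqrt\theta)$, define a $1\times1$ kernel by
$$\beta_\zeta(0)=1,\qquad\beta_\zeta(\psi)=\zeta\mu(\psi)\quad(\psi\ne0).$$
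Then $\sum_{\psi\ne0}|\beta_\zeta(\psi)|^2\le1/4$. Proposition 5.2, with Cauchy's estimate on $|z|=3/2$ for the truncation, shows that the analytic function
$$E(\zeta)=T_D(\beta_\zeta)-e^{-1/2}\prod_{\psi\ne0}(1-\zeta^2|\mu(\psi)|^2)^{-1/2}$$
is $O(n^{-1/3})$ throughout this disc.

In every labelling, $\sum_B\chi_B=0$. So it is impossible for exactly one block to have $\chi_B\ne0$. Thus $T_D(\beta_\zeta)$ has no linear term in $\zeta$, and $E'(0)=0$. The Schwarz lemma gives
$$E(1)-E(0)=O(\theta n^{-1/3}).$$

The number $t_G=T_D(\beta_0)$ depends only on $G$. By Lemma 5.1, whenever $\theta=O(n^{-1/3})$,
$$R(f)=t_G+\big(e^{-1/2}+O(n^{-1/3})\big)\frac{\operatorname{coll}(f)}n+O(n^{-10}).$$
This also holds for $\theta=0$, since then $\mu=\beta_0$.

The least possible number of collisions is $0$ or $1$. For large $n$, the last formula shows that any function in this range with more collisions has strictly larger $R$. This proves Theorem 3. ∎

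## 8. Proof of Corollary 4

Let $\pi$ be a uniform bijection. Then $f=F-\pi$ is admissible, $\mathbb E\mu_f(\psi)=0$ for $\psi\ne0$, and
$$\mathbb E\operatorname{coll}(f)=\frac{\binom n2-\operatorname{coll}(F)}{n-1}.$$

We use Maurey's inequality [Ma]. A real function of $\pi$ that changes by at most $b$ under a transposition deviates from its mean by at least $t$ with probability at most $2\exp(-\Omega(t^2/(nb^2)))$.

Let $a_g=|f^{-1}(g)|$ and $j=\lceil n^{1/8}\rceil$. Then $\mathbb P(a_g\ge j)\le\binom nj/(n)_j=1/j!$. Apply Maurey's inequality to the real and imaginary parts of $n\mu_f(\psi)$, with $b=4$. Apply it also to $\sum_g\binom{\min(a_g,j)}2$, with $b=O(j)$. Outside an event of probability at most $\exp(-n^{1/9})$, we obtain
$$\max_{\psi\ne0}|\mu_f(\psi)|\le n^{-1/4},\qquad \frac{\operatorname{coll}(f)}n=\frac12-\frac{\operatorname{coll}(F)}{n^2}+O(n^{-1/4}).$$
Theorem 1 now gives the first assertion.

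For the average, we have
$$n\,\mathbb ER(f)=\sum_\chi\phi(\chi)^3\,\overline{\chi(F)}.$$
Proposition 4.1, applied to a bijection with $K=0$, $L=\log n$ and $D=\lceil L^{30}\rceil$, bounds the minor arcs of this sum. As in Lemma 5.1, it follows that
$$\mathbb ER(f)=\mathbb E\,T_D(\mu_f)+O(n^{-10}).$$
Here $T_D(\mu_f)$ is the sum of $\phi(\chi)^2\overline{\chi(f)}$ over the $\chi$ with at most $D$ nonzero coordinates. So $|T_D(\mu_f)|\le n^{2D}$, and the exceptional event contributes $O(n^{-10})$. Off that event, $T_D(\mu_f)=R(f)+O(n^{-10})$ by Lemma 5.1. The second assertion follows. ∎
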